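\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{assum}[thm]{Assumption}
\newtheorem{cly}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Op}{\mathfrak{Op}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\del}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\sg}{\sigma}
\newcommand{\bfr}{\mathfrak{b}}
\newcommand{\wt}{\widetilde}
\newcommand{\jb}[1]{\langle #1\rangle}
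\newcommand{\Lip}{\mathrm{(Lip)}}
\newcommand{\Pol}{\mathrm{(Pol)}}

\title{\textbf{A short proof of the composition theorem\\ on manifolds with linearization}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short and self-contained proof of Levy's theorem that the pseudodifferential operators on a manifold with linearization form a $*$-algebra, together with his asymptotic formula for the symbol of a product. Everything is deduced from one proposition on oscillatory integrals, which is proved by two integration by parts identities and Taylor's formula in a scaling parameter. Of the original hypothesis $(C_\sg)$ we use only the bi-Lipschitz condition on the linearization. For $\sg>0$, the same proposition shows that stability under composition and $L^2$-continuity in order $(0,0)$ need nothing beyond $S_\sg$-bounded geometry.
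\end{abstract}

\tableofcontents

\section{Introduction}

The complete symbol of a pseudodifferential operator on a manifold becomes a function on the cotangent bundle once one decides how to subtract two points. Bokobza-Haggiag \cite{Bokobza} called such a rule a linearization. The calculi attached to connections were developed by Widom \cite{Widom}, Safarov \cite{Safarov} and Pflaum \cite{Pflaum}, and more recently in Weyl form in \cite{DLS,AMOPS}. Levy \cite{Levy} built a calculus in which symbols are also controlled at infinity in the space variable. It depends on a parameter $\sg\in[0,1]$, and on the flat $\R^n$ it is the uniform calculus for $\sg=0$ and the $SG$ calculus for $\sg=1$.

The main result of that work is the composition theorem \cite[Theorem 4.47]{Levy}, which also appears as \cite[Theorem 5.4.47]{LevyThesis}. Its proof, the only one we know, adapts techniques for Fourier integral operators due to Coriasco \cite{Coriasco} and to Ruzhansky and Sugimoto \cite{RS}. The domain of integration is cut into three regions, each with its own integration by parts. The pieces are then assembled with a characterization of smoothing kernels, a reduction theorem for amplitudes and asymptotic summation.

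The aim of this paper is to replace that analysis by a single statement about the transform
$$
T_sf(p,\theta)=\iint e^{2\pi i(u\cdot\xi+\theta\cdot s(p,u))}f(p,u,\xi)\,du\,d\xi ,
$$
where $s(p,0)=0$ and $d_us$ is invertible. The argument has two steps. First, integration by parts shows that the image of $T_s$ responds to differentiation and to multiplication by $\theta$ as a space of symbols does. This gives all the symbol estimates, with a fixed loss of $n+1$ orders. Second, we replace $s(p,u)$ by $s(p,tu)/t$ and apply Taylor's formula at $t=0$. Each $t$-derivative gains one order, so the loss disappears and the expansion comes out. The domain of integration is never divided, and no smoothing remainder or asymptotic sum has to be constructed, because the symbol of a product is given by an exact formula.

Several ingredients are borrowed. The setting, the use of amplitudes with polynomial growth off the diagonal (see also \cite{ER}) and the changes of variables of section \ref{calculus} are Levy's. Locally, the expansion of $T_sf$ is the classical one behind the coordinate invariance of pseudodifferential operators \cite[Section 18.1]{Hormander}, where one also finds the principle that rough bounds suffice in the presence of an expansion. Our first step is in the spirit of the theory of conormal distributions, see \cite[Section 18.2]{Hormander} and \cite[Chapters 2 and 3]{Melrose}. The scaling is that of Connes' tangent groupoid \cite{Connes}, whose relation to complete symbols is due to Debord and Skandalis \cite{DS} and to van Erp and Yuncken \cite{vEY}. Our contribution is to combine these ideas into a direct proof of the global estimates.

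Section \ref{setting} contains the definitions. The transform $T_s$ is studied in section \ref{osc}, and the composition theorem (Theorem \ref{main}) is proved in section \ref{calculus}. These sections take only definitions from \cite{Levy} and assume no pseudodifferential calculus. Section \ref{std} is a by-product: for $\sg>0$ it answers the question on $L^2$-continuity raised in the conclusion of \cite{Levy}.

\section{Amplitudes and manifolds with linearization}\label{setting}

\subsection{Amplitude spaces, definitions and notations}

We fix $\sg\in[0,1]$ and write
$$
\jb{x}:=(1+|x|^2)^{1/2},\qquad \e(t):=e^{2\pi it},\qquad D:=\tfrac{1}{2\pi i}\del,\qquad c_\beta:=\tfrac{(i/2\pi)^{|\beta|}}{\beta!}.
$$
We set $\check g(\theta):=\int\e(\theta\cdot w)g(w)\,dw$, and $\wt Q:={}^tQ^{-1}$ for an invertible matrix $Q$. Jacobian determinants are denoted by $J$. The letter $K$ stands for a nonnegative exponent that may change from line to line. Functions may have scalar, vector or matrix values.

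\begin{defn}\label{defamp}
Let $f(x,Z,\theta)$ be smooth on $\R^n\times\R^{n'}\times\R^n$, where $n'\geq0$, and let $l,m\in\R$. We write $f\in\B^{l,m}$ if there is $N\geq 0$ such that, for every multi-index $\delta$,
$$
\del_\theta^\delta f=\OO\big(\jb{x}^{\sg l}\jb{Z}^N\jb{\theta}^m\big).
$$
We say that $f$ is an amplitude, and write $f\in\A^{l,m}$, if
$$
\del_{x,Z}^\nu\del_\theta^\gamma f\in\B^{l-|\nu|,m-|\gamma|}\qquad\text{for all }\nu,\gamma .
$$
The elements of $\A^{l,0}$ that do not depend on $\theta$ form the space $\E^l$. A family is bounded in one of these spaces if its members satisfy the estimates with the same exponents and constants.
\end{defn}

The exponent $N$ may depend on $(\nu,\gamma)$ in any way, but not on $\delta$. In other words, further $\theta$-derivatives cost no power of $\jb Z$ as long as we ask no further decay from them. For $n'=0$, $\A^{l,m}$ is the symbol space $S_\sg^{l,m}$, defined by $\del_x^\nu\del_\theta^\gamma a=\OO(\jb x^{\sg(l-|\nu|)}\jb\theta^{m-|\gamma|})$.

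These spaces increase with $l$ and $m$, and orders add under products. They are preserved when we adjoin new $Z$-variables. If some of the $Z$-variables in an amplitude are multiplied by $t\in[0,1]$, we obtain a bounded family of amplitudes. Note also that $Z_j\in\E^1$, $\theta_j\in\A^{0,1}$ and $\jb\theta^{-2}\in\A^{0,-2}$.

\begin{defn}
A smooth map $\Phi:\R^n\times\R^{n'}\to\R^n\times\R^{n''}$ is admissible if $\Phi(x,0)=(x,0)$ and $d\Phi\in\E^0$.
\end{defn}

\begin{lem}\label{subst}
Let $Q\in\E^0$ take its values in $GL_n(\R)$, with $Q^{-1}=\OO(\jb Z^K)$.

\noindent (i) $Q^{-1}$ and $|\det Q|^{\pm1}$ are in $\E^0$.

\noindent (ii) If $Q=\OO(1)$ and $\Phi$ is admissible, then $f\mapsto f^\sharp:=f(\Phi(x,Z),Q_{x,Z}\theta)$ sends bounded families of $\A^{l,m}$ to bounded families of $\A^{l,m}$. In particular, a composite of admissible maps is admissible.
\end{lem}
\begin{proof}
$(i)$ Iterate $\del Q^{-1}=-Q^{-1}(\del Q)Q^{-1}$, and note that $\det Q$ has constant sign.

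\noindent $(ii)$ Write $\Phi=(x',Z')$. The mean value theorem gives $|x'-x|+|Z'|=\OO(\jb Z^K)$, so by Peetre's inequality
\begin{equation}\label{peetre}
(\jb{x'}/\jb x)^{\pm1}=\OO(\jb Z^K).
\end{equation}
Also $(\jb{Q\theta}/\jb\theta)^{\pm1}=\OO(\jb Z^K)$. As $Q=\OO(1)$, it follows that $f\mapsto f^\sharp$ preserves $\B^{l,m}$. For a first order derivative $\del$ in $(x,Z)$ we have
$$
\del f^\sharp=\del\Phi\cdot(\nabla_{x',Z'}f)^\sharp+(\del Q)\theta\cdot(\nabla_\theta f)^\sharp,\qquad \nabla_\theta f^\sharp={}^tQ\,(\nabla_\theta f)^\sharp .
$$
By induction, $\del^\nu_{x,Z}\del_\theta^\gamma f^\sharp$ is a finite sum of products $g\,h^\sharp$, where $g$ and $h$ are amplitudes whose orders add up to $(l-|\nu|,m-|\gamma|)$. Hence it lies in $\B^{l-|\nu|,m-|\gamma|}$.
\end{proof}

\subsection{Linearizations and pseudodifferential operators}

We recall the setting of \cite{Levy}. An exponential map on an $n$-manifold $M$ is a smooth map $TM\to M$ whose restriction to each $T_xM$ is a diffeomorphism onto $M$ that sends $0$ to $x$ with differential $\Id$. The data consist of two such maps, $\exp$ and the linearization $\psi_M$, a Hermitian bundle $E$ with a compatible connection, and a positive density $d\mu$.

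A frame $(z,\bfr)$ is a point $z$ with a basis $\bfr$ of $T_zM$. Through $\exp_z^{-1}$ and parallel transport from $z$, it identifies $M$ with $\R^n$ and $E$ with $\R^n\times E_z$. In a frame we write
$$
\psi(x,\zeta)=\psi_x(\zeta):=\psi_M(x,-\zeta),\qquad d\mu=\mu(x)\,dx,
$$
and we let $\tau_{x,\zeta}$ be the inverse of the parallel transport from $x$ to $\psi(x,\zeta)$ along the path given by $\exp_x$. These are the conventions of \cite[Section 4.6]{Levy}.

\begin{assum}\label{geom}
The coordinate changes between frames have bounded differentials, and in each frame, with $Z=\zeta$:

\noindent (S1) $d\psi\in\E^0$, and all derivatives of $(x,y)\mapsto\psi_x^{-1}(y)$ are polynomially bounded.

\noindent (S2) There is $P:\R^{2n}\to GL_n(\R)$ with $P^{\pm1}\in\E^0$, $P^{\pm1}=\OO(1)$ and $\psi(\psi(x,\zeta),-P_{x,\zeta}\zeta)=x$.

\noindent (S3) $\tau^{\pm1}$ and $\mu^{\pm1}$ are in $\E^0$.
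\end{assum}

This assumption is in force throughout. It is part of the definition of $S_\sg$-bounded geometry for $(M,\exp,E,d\mu,\psi_M)$ in \cite[Definition 4.24]{Levy}, where our $P_{x,\zeta}$ is $P^{z,\bfr}_{x,-\zeta}=P^{z,\bfr}_{-1,x,\zeta}$. We have only forgotten the precise powers of $\jb\zeta$. The flat case is $\psi=x-\zeta$, $P=\Id$, $\tau=\Id$, $\mu=1$.

A section of $E$ is in $\Sch$ if it is a Schwartz function in every frame. A section of $\mathrm{End}(E)$ over $T^*M$ is in $S^{l,m}_\sg$ if it is so in every frame. By (S1) and (S3), for each $x$ the formula
$$
v_x(\zeta):=\tau_{x,\zeta}\,v(\psi(x,\zeta))
$$
defines a bijection $v\mapsto v_x$ of $\Sch(\R^n,E_z)$.

\begin{defn}
The space $\Psi_\sg^{l,m}$ consists of the operators $A=\Op(a)$, $a\in S_\sg^{l,m}$, where
\begin{equation}\label{defop}
\Op(a)v(x):=\int a(x,\theta)\Big(\int\e(\theta\cdot\zeta)\,v_x(\zeta)\,d\zeta\Big)d\theta .
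\end{equation}
The symbol $\sg_0(A):=a$ is the normal symbol of $A$, and $\Psi_\sg^\infty:=\bigcup_{l,m}\Psi_\sg^{l,m}$. An operator is regular if both it and its formal adjoint $A^\dag$ with respect to $d\mu$ are continuous from $\Sch$ to $\Sch$. Regular operators form a $*$-algebra $\Re(\Sch)$.
\end{defn}

Formula (\ref{defop}) is the quantization $\Op_0$ of \cite[Section 3.3]{Levy}. It does not depend on the frame, since $d\zeta\,d\theta$ is the canonical measure on $T_xM\times T_x^*M$. It determines $a$, since $v_x$ is an arbitrary Schwartz function. So if an operator has the form (\ref{defop}) in every frame, the symbols so obtained represent one section. It is therefore enough to argue in a fixed but arbitrary frame, and we do so from now on.

\begin{defn}
Let $\chi(x,w):=\psi_x^{-1}(x-w)$. We consider the conditions
$$
\Lip\quad (d_\zeta\psi)^{\pm1}=\OO(1),\qquad\qquad \Pol\quad d_w\chi=\OO(\jb w^K)\ \text{ for some }K.
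$$
\end{defn}

Clearly $\Lip$ implies $\Pol$. The hypothesis $(C_\sg)$ of \cite[Definition 4.37]{Levy} requires, in some frame, $\Lip$ and a further family of estimates that we shall not need. A coordinate change $\kappa$ replaces $\psi_x$ by $\kappa\circ\psi_x\circ(d\kappa_x)^{-1}$, so $\Lip$ holds in all frames if it holds in one.

\begin{lem}\label{chi}
If $\Pol$ holds, then $(d_\zeta\psi)^{-1}\in\E^0$ and $\Phi(x,w):=(x,\chi(x,w))$ is admissible.
\end{lem}
\begin{proof}
We have $(d_\zeta\psi)^{-1}=-(d_w\chi)(x,x-\psi)$ and $x-\psi=\OO(\jb\zeta^K)$, so Lemma \ref{subst} $(i)$ gives the first claim. Differentiating $\psi(x,\chi)=x-w$, we find $d\Phi=G\circ\Phi$ with $G\in\E^0$. By induction, $\del^\nu d\Phi=G_\nu\circ\Phi$ with $G_\nu\in\E^{-|\nu|}$. Finally $\chi(x,0)=0$, so $\chi=\OO(\jb w^K)$ and $d\Phi\in\E^0$.
\end{proof}

\section{Oscillatory integrals with a nonlinear phase}\label{osc}

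\subsection{The transform $T_s$}

We use oscillatory integrals in the usual way (compare \cite[Chapter 1]{Kumanogo}). Let $F(u,\xi)$ be smooth on $\R^{2n}$, with
\begin{equation}\label{oscclass}
\del_u^\alpha\del_\xi^\delta F=\OO\big(\jb u^{N_\alpha}\jb\xi^m\big)\qquad\text{for all }\alpha,\delta .
\end{equation}
Choose $k\in\N$ with $2k>m+n$, then $j\in\N$ with $2j>n+\max_{|\alpha|\leq2k}N_\alpha$, and set
\begin{equation}\label{oscdef}
\iint\e(u\cdot\xi)F\,du\,d\xi:=\iint\e(u\cdot\xi)\,\jb u^{-2j}\jb{D_\xi}^{2j}\big(\jb\xi^{-2k}\jb{D_u}^{2k}F\big)\,du\,d\xi .
\end{equation}
The right-hand side converges absolutely, and for compactly supported $F$ it equals the ordinary integral. By dominated convergence it is continuous along families that satisfy (\ref{oscclass}) uniformly and converge in $C^\infty$, that is, locally uniformly with all derivatives.

Fix $\rho\in C_c^\infty(\R^n)$ equal to $1$ near $0$. Then (\ref{oscdef}) is the limit as $\eps\to0$ of the ordinary integrals with $\rho(\eps u)\rho(\eps\xi)F$ in place of $F$. Hence it does not depend on $j$ and $k$, it may be integrated by parts, and Fourier inversion holds in the form
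\begin{equation}\label{inversion}
\iint\e(u\cdot(\xi-\xi_0))\,\frac{u^\beta}{\beta!}\,g(\xi)\,du\,d\xi=c_\beta\,\del^\beta g(\xi_0)
\end{equation}
for $g$ satisfying (\ref{oscclass}). Derivatives and integrals with respect to parameters are taken on the right-hand side of (\ref{oscdef}). If all $N_\alpha<-n$, the choice $j=0$ shows that (\ref{oscdef}) is the iterated integral, first in $u$ and then in $\xi$.

In the rest of this section $p=(x,y)\in\R^n\times\R^{n'}$ is a parameter. Definition \ref{defamp} is applied with $Z=(y,u)$ to functions of $(p,u,\xi)$, and with $Z=y$ to functions of $(p,\theta)$.

\begin{defn}\label{defphase}
A phase is a smooth $\R^n$-valued function $s(p,u)$, $u\in\R^n$, such that $d_us$ is invertible and
$$
s(p,0)=0,\qquad (d_us)^{\pm1}\in\E^0,\qquad d_us=\OO(\jb u^K)\ \text{ uniformly in }p.
$$
For a phase $s$ and $f\in\A^{l,m}$, we define the smooth function
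$$
T_sf(p,\theta):=\iint\e\big(u\cdot\xi+\theta\cdot s(p,u)\big)\,f(p,u,\xi)\,du\,d\xi .
$$
\end{defn}

When there is no variable $y$, the third condition on $s$ follows from the second. Every phase can be written
\begin{equation}\label{hadamard}
s(p,u)=G(p,u)\,u,\qquad G:=\int_0^1(d_us)(p,tu)\,dt\in\E^0 .
\end{equation}
For fixed $p$, the function $F=\e(\theta\cdot s)f$ satisfies (\ref{oscclass}) with exponents independent of $\theta$ and constants polynomial in $\jb\theta$. Fubini's theorem in (\ref{oscdef}) thus gives, for every Schwartz function $g$,
\begin{equation}\label{fubini}
\iint\e(u\cdot\xi)\,f(p,u,\xi)\,g(-s(p,u))\,du\,d\xi=\int T_sf(p,\theta)\,\check g(\theta)\,d\theta .
\end{equation}

\subsection{Symbol estimates and asymptotic expansion}

We begin with estimates that lose a fixed number of orders.

\begin{lem}\label{rough}
For all $l,m$ we have $T_s\A^{l,m}\subseteq\A^{l,m+n+1}$. The functions $T_sf$ form a bounded family if the amplitudes $f$ do and the phases $s$ satisfy Definition \ref{defphase} uniformly.
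\end{lem}
\begin{proof}
Put $T:=T_s$ and $\T^{l,m}:=T\A^{l,m}$. Integration by parts in $\xi_k$ and in $u_k$ gives
\begin{align}
T(u_kf)&=-T(D_{\xi_k}f),\label{ibp1}\\
T(\xi_kf+D_{u_k}f)&=-\textstyle\sum_j\theta_j\,T\big((\del_{u_k}s_j)f\big).\label{ibp2}
\end{align}
These identities imply four inclusions:
\begin{align*}
&\text{(a)}\quad \theta_j\T^{l,m}\subseteq\T^{l,m+1}, &&\text{(b)}\quad \T^{l,m+1}\subseteq\T^{l,m}+\textstyle\sum_j\theta_j\T^{l,m},\\
&\text{(c)}\quad \del_{\theta_j}\T^{l,m}\subseteq\T^{l,m-1}, &&\text{(d)}\quad \del_{p_j}\T^{l,m}\subseteq\T^{l-1,m}.
\end{align*}
For (a), apply (\ref{ibp2}) to $((d_us)^{-1})_{kj}f$ and sum over $k$. For (b), write $f\in\A^{l,m+1}$ as $\jb\xi^{-2}f+\sum_k\xi_kf_k$ with $f_k:=\xi_k\jb\xi^{-2}f\in\A^{l,m}$, and apply (\ref{ibp2}) to $f_k$. Next, by (\ref{hadamard}),
$$
\del_{\theta_j}Tf=2\pi i\sum_kT(u_kG_{jk}f),\qquad \del_{p_j}Tf=T(\del_{p_j}f)+2\pi i\sum_{h,k}\theta_h\,T\big(u_k(\del_{p_j}G_{hk})f\big).
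$$
So (c) follows from (\ref{ibp1}). Since $\del_{p_j}G\in\E^{-1}$, (d) follows from (\ref{ibp1}) and (a).

Now let $-n-1\leq m_0<-n$ and $f\in\A^{l,m_0}$. We may take $k=0$ in (\ref{oscdef}), so for $j$ large
$$
\del_\theta^\delta Tf=\iint\e(u\cdot\xi+\theta\cdot s)\,(2\pi is)^\delta\,\jb u^{-2j}\jb{D_\xi}^{2j}f\,du\,d\xi .
$$
The integrand is $\OO(\jb x^{\sg l}\jb y^N\jb u^{N+K|\delta|-2j}\jb\xi^{m_0})$, where $N$ depends neither on $j$ nor on $\delta$. This proves the case $q=0$ of
$$
\T^{l,m_0+q}\subseteq\B^{l,q},\qquad q\in\mathbb Z .
$$
The inclusion passes from $q$ to $q+1$ by (b). It passes from $q$ to $q-1$ by (a): if $g$ and all $\theta_jg$ lie in $\B^{l,q}$, then $g=\jb\theta^{-2}(g+\sum_j\theta_j\,\theta_jg)\in\B^{l,q-1}$. Hence $\T^{l,m}\subseteq\B^{l,m+n+1}$ for all $l,m$, and (c), (d) give the corresponding estimates for all derivatives. Each estimate uses finitely many of the above operations, which proves the uniformity.
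\end{proof}

A scaling argument removes the loss. For a phase $s$ we set
\begin{equation}\label{Lphi}
L_p:=-{}^t(d_us)(p,0),\qquad \varphi_p(u):=s(p,u)-(d_us)(p,0)\,u .
\end{equation}

\begin{prop}\label{key}
Let $s$ be a phase and $f\in\A^{l,m}$. Then
$$
f_\beta(p,\theta):=\del_u^\beta\big(\e(\theta\cdot\varphi_p(u))\,(\del_\xi^\beta f)(p,u,L_p\theta)\big)_{u=0}
$$
belongs to $\A^{l-|\beta|/2,m-|\beta|/2}$, and for every integer $N\geq0$,
$$
T_sf-\sum_{|\beta|<2N}c_\beta f_\beta\in\A^{l-N,m-N}.
$$
In particular, $T_sf\in\A^{l,m}$.
\end{prop}
\begin{proof}
For $t\in[0,1]$ let $s_t(p,u):=G(p,tu)u$, which is $s(p,tu)/t$ if $t>0$. Since $d_us_t=(d_us)(p,tu)$, the $s_t$ are phases uniformly in $t$. Put
$$
H_t:=\e(\theta\cdot s_t(p,u))\,f(p,tu,\xi),\qquad I(t):=\iint\e(u\cdot\xi)\,H_t\,du\,d\xi ,
$$
so that $I$ is smooth in $(t,p,\theta)$ and $I(1)=T_sf$.

\smallskip\noindent\emph{The remainder.} The derivative $\del_t^NH_t$ is a finite sum of terms
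$$
\theta^\omega u^\beta\,\e(\theta\cdot s_t)\,g(p,tu,\xi),\qquad |\beta|=N+|\omega|,\quad g\in\A^{l-N,m}.
$$
Indeed, one more $t$-derivative either replaces $g$ by $\del_{u_k}g$ and produces a factor $u_k$, or produces a factor $2\pi i\,\theta_hu_ju_k(\del_{u_k}G_{hj})(p,tu)$, where $\del_{u_k}G\in\E^{-1}$. By (\ref{ibp1}), the factor $u^\beta$ lowers the order in $\xi$ by $|\beta|$. So Lemma \ref{rough} shows that $I^{(N)}(t)$, $0\leq t\leq1$, is a bounded family in $\A^{l-N,m-N+n+1}$. Taylor's formula with integral remainder gives
\begin{equation}\label{taylor}
T_sf-\sum_{j<N}\tfrac1{j!}I^{(j)}(0)\in\A^{l-N,m-N+n+1}.
\end{equation}

\noindent\emph{The coefficients.} We have $H_t=\e(-u\cdot L_p\theta)\,\e(\theta\cdot\varphi_p(tu)/t)\,f(p,tu,\xi)$. Expanding the second exponential, we see that the Taylor series of $H_t$ at $t=0$ is
$$
\e(-u\cdot L_p\theta)\sum_{\beta,k}t^{|\beta|-k}\,\frac{u^\beta}{\beta!\,k!}\,\del_u^\beta\big((2\pi i\,\theta\cdot\varphi_p(u))^kf(p,u,\xi)\big)_{u=0}.
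$$
Only the terms with $2k\leq|\beta|$ occur, because $\varphi_p$ vanishes to second order at $0$. So each power of $t$ appears finitely many times, and (\ref{inversion}) yields
$$
\tfrac1{j!}I^{(j)}(0)=\sum_{|\beta|-k=j}c_\beta f_{\beta,k},\qquad f_{\beta,k}:=\tfrac1{k!}\,\del_u^\beta\big((2\pi i\,\theta\cdot\varphi_p(u))^k(\del_\xi^\beta f)(p,u,L_p\theta)\big)_{u=0}.
$$
By (\ref{hadamard}), $\theta\cdot\varphi\in\A^{1,1}$. Lemma \ref{subst} $(ii)$ with $Q=L$ then gives $f_{\beta,k}\in\A^{l-j,m-j}$ for $j=|\beta|-k$. Using (\ref{taylor}) with $N+n+1$ in place of $N$, we get
$$
T_sf-\sum_{|\beta|-k<N}c_\beta f_{\beta,k}\in\A^{l-N,m-N}.
$$
Both claims follow, since $f_\beta=\sum_{2k\leq|\beta|}f_{\beta,k}$ and $|\beta|-k\geq|\beta|/2$ in this sum.
\end{proof}

\section{Symbol calculus}\label{calculus}

\subsection{Regularity and adjoints}

For an amplitude $f(x,\zeta,\theta)\in\A^{l,m}$ and $v\in\Sch$, we extend (\ref{defop}) by
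$$
\Op(f)v(x):=\iint\e(\zeta\cdot\theta)\,f(x,\zeta,\theta)\,v_x(\zeta)\,d\zeta\,d\theta .
$$
As $v_x$ is a Schwartz function, this is also an iterated integral. We write $T_0$ for the transform with $p=x$ and phase $s(x,u)=-u$. For this phase, $L=\Id$ and $\varphi=0$.

\begin{lem}\label{reduc}
Let $f\in\A^{l,m}$.

\noindent (i) $\Op(f)$ is continuous from $\Sch$ to $\Sch$, uniformly for $f$ in a bounded family.

\noindent (ii) $\Op(f)=\Op(T_0f)$, where $T_0f\in S_\sg^{l,m}$. For every integer $N\geq0$,
$$
T_0f-\sum_{|\gamma|<2N}c_\gamma\,(\del_\zeta^\gamma\del_\theta^\gamma f)_{\zeta=0}\in S_\sg^{l-N,m-N}.
$$
\end{lem}
\begin{proof}
$(i)$ The map $\psi$ is admissible. By (\ref{peetre}) and the chain rule, for all $\nu$ and $k$ there is $N$ such that $\del_{x,\zeta}^\nu v_x(\zeta)=\OO(\jb x^{-k}\jb\zeta^N)$, with a constant bounded by a Schwartz seminorm of $v$. So every $x$-derivative of $fv_x$ satisfies (\ref{oscclass}) with constants $\OO(\jb x^{-k})$, for any prescribed $k$. The claim follows from (\ref{oscdef}).

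\noindent $(ii)$ Apply (\ref{fubini}) with $g=v_x$, and Proposition \ref{key}.
\end{proof}

The changes of variables below are first made for compactly supported symbols. To pass to $a\in S_\sg^{l,m}$ we use
$$
a_\eps:=\rho(\eps x)\rho(\eps\theta)\,a,\qquad 0<\eps\leq1,
$$
which is bounded in $S_\sg^{l,m}$ and tends to $a$ in $C^\infty$ as $\eps\to0$. If a bounded family of amplitudes $f_\eps$ tends to $f$ in $C^\infty$, then $\Op(f_\eps)v\to\Op(f)v$ and $T_sf_\eps\to T_sf$ pointwise, by (\ref{oscdef}). Lemmas \ref{reduc} $(i)$ and \ref{rough} supply uniform bounds for dominated convergence.

For $a\in C_c^\infty(\R^{2n})$ let $\check a(x,\zeta):=\int\e(\theta\cdot\zeta)a(x,\theta)\,d\theta$. For $Q\in GL_n(\R)$ we have
\begin{equation}\label{linear}
\check a(x,-Q\zeta)=|\det Q|^{-1}\int\e(\xi\cdot\zeta)\,a(x,-\wt Q\xi)\,d\xi .
\end{equation}
By (S1) and (S2), the map
$$
\iota(x,\zeta):=(\psi(x,\zeta),-P_{x,\zeta}\zeta)
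$$
is admissible. It exchanges the two points $x$ and $\psi(x,\zeta)$, so it is an involution.

\begin{prop}\label{adjoint}
If $A\in\Psi_\sg^{l,m}$, then $A^\dag\in\Psi_\sg^{l,m}$ and $A$ is regular.
\end{prop}
\begin{proof}
Let $A=\Op(a)$ and $v,w\in\Sch$. If $a$ has compact support,
$$
\int(Av\,|\,w)\,d\mu=\iint\big(\check a(x,\zeta)\,\tau_{x,\zeta}\,v(\psi(x,\zeta))\,\big|\,w(x)\big)\,\mu(x)\,d\zeta\,dx .
$$
After the substitution $\iota$ and (\ref{linear}), this equals $\int(v\,|\Op(f)w)\,d\mu$, where
$$
f(x,\zeta,\theta):=\frac{\mu(\psi(x,\zeta))\,|J(\iota)|}{\mu(x)\,|\det P_{x,\zeta}|}\ \tau_{\iota(x,\zeta)}^*\ a\big(\psi(x,\zeta),\wt P_{x,\zeta}\theta\big)^*\ \tau_{x,\zeta}^{-1}.
$$
By Lemma \ref{subst}, $a\mapsto f$ sends bounded families of $S_\sg^{l,m}$ to bounded families of $\A^{l,m}$. Using $a_\eps$, we get $A^\dag=\Op(f)$ for every $a\in S^{l,m}_\sg$. Lemma \ref{reduc} completes the proof.
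\end{proof}

\subsection{The composition theorem}

We keep the notations of \cite[Section 4.6]{Levy}:
$$
x^{\zeta,\zeta'}:=\psi(\psi(x,\zeta),\zeta'),\qquad r:=\psi_x^{-1}(x^{\zeta,\zeta'}),\qquad q:=-P_{\psi(x,\zeta),\zeta'}\,\zeta' .
$$
For fixed $x$, the map $R:(\zeta,\zeta')\mapsto(r,q)$ exchanges the two points $\psi(x,\zeta)$ and $x^{\zeta,\zeta'}$, so it is an involution of $\R^{2n}$. For $b\in S_\sg^{l,m}$ we set
$$
f_b(x,\zeta,\zeta',\theta'):=\tau_{x,r}\ b\big(x^{\zeta,\zeta'},-\wt P_{\psi(x,\zeta),\zeta'}\theta'\big)\ \tau_{x^{\zeta,\zeta'},q}\ |J(R)|\ |\det P_{\psi(x,\zeta),\zeta'}|^{-1}.
$$
We take $p=(x,\zeta)$, $u=\zeta'$ and $s:=r-\zeta$, and define $L_{x,\zeta}$ and $\varphi_{x,\zeta}$ by (\ref{Lphi}).

\begin{lem}\label{data}
Suppose $\Lip$. Then $s$ is a phase, and $b\mapsto f_b$ sends bounded families of $S_\sg^{l,m}$ to bounded families of $\A^{l,m}$.
\end{lem}
\begin{proof}
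Here $Z=(\zeta,\zeta')$. The map $(\psi(x,\zeta),\zeta')$ is admissible, and so is its composite with $\iota$, which is $(x^{\zeta,\zeta'},q)$. By Lemma \ref{chi}, $(x,r)=(x,\chi(x,x-x^{\zeta,\zeta'}))$ is admissible too. In particular $dr$, $dq$ and $|J(R)|$ are in $\E^0$, and the claim on $f_b$ follows from Lemma \ref{subst}. Moreover, $s$ vanishes at $\zeta'=0$, and
$$
d_{\zeta'}s=(d\psi_x)_r^{-1}\,(d\psi_{\psi(x,\zeta)})_{\zeta'}
$$
is bounded with bounded inverse by $\Lip$. By Lemma \ref{subst} $(i)$, $s$ is a phase.
\end{proof}

\begin{thm}\label{main}
Suppose $\Lip$, which is the case if $(C_\sg)$ holds. Then $\Psi_\sg^\infty$ is a $*$-subalgebra of $\Re(\Sch)$, and $\Psi_\sg^{l',m'}\Psi_\sg^{l,m}\subseteq\Psi_\sg^{l+l',m+m'}$. If $A\in\Psi_\sg^{l',m'}$ and $B\in\Psi_\sg^{l,m}$ have normal symbols $a$ and $b$, then in any frame
\begin{equation}\label{exact}
\sg_0(AB)=T_0\big(a\,(T_sf_b)\,\tau^{-1}\big),
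\end{equation}
and
\begin{equation}\label{expansion}
\sg_0(AB)\sim\sum_{\beta,\gamma}c_\beta c_\gamma\,\del_\zeta^\gamma\del_\theta^\gamma\Big(a(x,\theta)\,\del_{\zeta'}^\beta\big(e^{2\pi i\theta\cdot\varphi_{x,\zeta}(\zeta')}(\del_{\theta'}^\beta f_b)(x,\zeta,\zeta',L_{x,\zeta}\theta)\big)_{\zeta'=0}\,\tau_{x,\zeta}^{-1}\Big)_{\zeta=0}.
\end{equation}
More precisely, the term of index $(\beta,\gamma)$ is in $S_\sg^{l+l'-j,m+m'-j}$ with $j=|\beta|/2+|\gamma|$. For every $N\in\N$, the sum of the terms with $j<N$ differs from $\sg_0(AB)$ by an element of $S_\sg^{l+l'-N,m+m'-N}$.
\end{thm}
\begin{proof}
Regularity and stability under adjoints are given by Proposition \ref{adjoint}. Fix $v\in\Sch$, $x$ and $\theta$, and suppose first that $b$ has compact support. The substitution $R$, followed by (\ref{linear}), gives the following equalities of absolutely convergent integrals:
\begin{align*}
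\int\e(\theta\cdot\zeta)\,(Bv)_x(\zeta)\,d\zeta
&=\iint\e(\theta\cdot\zeta)\,\tau_{x,\zeta}\,\check b(\psi(x,\zeta),\zeta')\,\tau_{\psi(x,\zeta),\zeta'}\,v(x^{\zeta,\zeta'})\,d\zeta'\,d\zeta\\
&=\iint\e(\theta\cdot r)\,\tau_{x,r}\,\check b(x^{\zeta,\zeta'},q)\,\tau_{x^{\zeta,\zeta'},q}\,v(\psi(x,\zeta))\,|J(R)|\,d\zeta'\,d\zeta\\
&=\int\e(\theta\cdot\zeta)\,(T_sf_b)(x,\zeta,\theta)\,\tau_{x,\zeta}^{-1}\,v_x(\zeta)\,d\zeta .
\end{align*}
For general $b$, apply this to $b_\eps$ and let $\eps\to0$. The functions $\Op(b_\eps)v$ are bounded in $\Sch$, and the $T_sf_{b_\eps}$ are bounded in $\A^{l,m+n+1}$ by Lemmas \ref{data} and \ref{rough}. By dominated convergence, the first and last integrals remain equal.

We multiply on the left by $a(x,\theta)$ and integrate in $\theta$. This gives
$$
AB=\Op\big(a\,(T_sf_b)\,\tau^{-1}\big).
$$
By Proposition \ref{key}, this amplitude is in $\A^{l+l',m+m'}$. So Lemma \ref{reduc} $(ii)$ gives (\ref{exact}) and $AB\in\Psi_\sg^{l+l',m+m'}$. By Proposition \ref{key} again,
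$$
a\,(T_sf_b)\,\tau^{-1}-\sum_{|\beta|<2N}c_\beta\,a\,(f_b)_\beta\,\tau^{-1}\in\A^{l+l'-N,m+m'-N},
$$
and the term of index $\beta$ is in $\A^{l+l'-|\beta|/2,m+m'-|\beta|/2}$. Applying $T_0$ and expanding each term by Lemma \ref{reduc} $(ii)$, we obtain (\ref{expansion}) with the stated orders.
\end{proof}

\section{Application: comparison with the flat calculus and $L^2$-continuity}\label{std}

In a frame, let $\Op_{\rm std}$ be the flat quantization, given by (\ref{defop}) with $v(x-\zeta)$ in place of $v_x(\zeta)$. In \cite[Section 4.5]{Levy} the two calculi are identified, for the scalar bundle, under an additional hypothesis $(H_V)$. Proposition \ref{key} shows that $\Pol$ is enough.

\begin{prop}\label{link}
(i) If $\sg>0$, then $\Pol$ holds in every frame.

\noindent (ii) If $\Pol$ holds in a frame, then $\Op(S_\sg^{l,m})=\Op_{\rm std}(S_\sg^{l,m})$ in that frame.
\end{prop}
\begin{proof}
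Put $V(x,\zeta):=x-\psi(x,\zeta)$, so that $V(x,\cdot)$ and $\chi(x,\cdot)$ are inverse to each other.

\noindent $(i)$ Since $d_\zeta V(x,0)=\Id$, (S1) gives $\|d_\zeta V-\Id\|\leq C\jb x^{-\sg}\jb\zeta^K$. Fix $(x,w)$. If $C\jb x^{-\sg}\jb{2w}^K\leq\frac12$, then $\zeta\mapsto w+\zeta-V(x,\zeta)$ is a contraction of the ball $|\zeta|\leq2|w|$. Its fixed point is $\chi(x,w)$, so $\|d_w\chi(x,w)\|\leq2$. Otherwise $\jb x\leq C'\jb w^{K/\sg}$, and the polynomial bound in (S1) controls $d_w\chi(x,w)$ by a power of $\jb w$.

\noindent $(ii)$ By Lemmas \ref{chi} and \ref{subst}, $-V$ and $-\chi$ are phases with $p=x$. We apply (\ref{fubini}) to the first with $g=v(x-\cdot)$, and to the second with $g=v_x$. This gives
$$
\Op(a)=\Op_{\rm std}\big(T_{-V}(a\,\tau)\big),\qquad \Op_{\rm std}(a)=\Op\big(T_{-\chi}(a\,\tau^{-1}_{x,\chi})\big).
$$
For $a\in S_\sg^{l,m}$, both new symbols are in $S_\sg^{l,m}$ by Proposition \ref{key}.
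\end{proof}

\begin{cly}
Suppose that $\sg>0$, or that $\sg=0$ and $\Pol$ holds in every frame. Then $\Psi_\sg^\infty$ is a $*$-subalgebra of $\Re(\Sch)$ in which orders add, and every element of $\Psi_\sg^{0,0}$ is bounded on $L^2(M;E,d\mu)$.
\end{cly}
\begin{proof}
The flat data satisfy Assumption \ref{geom} and $\Lip$. So the first claim follows from Propositions \ref{link} and \ref{adjoint} and the flat case of Theorem \ref{main}. For the second, we use the classical theorem that $\Op_{\rm std}(a)$ is bounded on $L^2(\R^n)$ if $\del_x^\nu\del_\theta^\gamma a=\OO(\jb\theta^{-|\gamma|})$ for all $\nu,\gamma$ \cite[Theorem 18.1.11]{Hormander}. It applies to each matrix entry, and $\mu^{\pm1}$ are bounded.
\end{proof}

\section{Conclusion}

The composition theorem follows from two applications of Proposition \ref{key}, one with the phase $r-\zeta$ and one with a linear phase. They produce the sums over $\beta$ and over $\gamma$ in Levy's formula. For $\sg>0$, neither $(C_\sg)$ nor $(H_V)$ is needed for the algebra property or for $L^2$-continuity. We have not studied the particular expansion (\ref{expansion}) without $\Lip$, nor the case $\sg=0$ without $\Pol$; both lie outside the hypothesis $(C_\sg)$.

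\end{document}
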